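# The global asymptotic structure of non-negative integer-valued AR(1) models up to the unit root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drost, Van den Akker and Werker (2009) proved that the INAR(1) model converges weakly to a Poisson experiment in $n^{-2}$-neighborhoods of the unit root, under conditions on the support, shape and variance of the innovation distribution. We show that this Poisson structure is global and needs none of these conditions. For every known innovation distribution with finite positive mean and every $\theta_0>0$, the model with autoregression parameter ranging over all of $[\theta_0,1]$ is asymptotically equivalent, in Le Cam distance, to one Poisson observation. We also treat the unit root without any moment condition, where the limit is mixed Poisson. As applications we determine how far the original Poisson approximation extends, and we give an estimator and a unit root test that are efficient over the whole range.

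*Keywords:* asymptotic equivalence; branching process with immigration; integer-valued time series; Le Cam distance; near unit root; Poisson experiment

## 1. Introduction

Integer-valued autoregressive (INAR) processes go back to McKenzie (1985) and Al-Osh and Alzaid (1987), who replaced multiplication in the AR(1) recursion by the binomial thinning of Steutel and van Harn (1979). Their behavior near the unit root has been studied at several scales. Ispány, Pap and van Zuijlen (2003) analyzed least squares when the autoregression parameter $\theta$ is within order $1/n$ of one, and Peng et al. (2024) considered the mildly unstable case. Related count models are treated by Barczy, Ispány and Pap (2011), Barreto-Souza and Chan (2021), Anne et al. (2026) and Lu and Ispány (2026). This literature is mainly concerned with sample paths and particular procedures.

For the statistical experiments themselves we know of two results, both local. At a fixed stable parameter value the model is locally asymptotically normal (Drost, Van den Akker and Werker (2008)). For $\theta=1-h/n^2$ it converges weakly to a Poisson experiment (Drost, Van den Akker and Werker (2009), Theorem 3.1; we refer to this paper as DAW). The present paper gives one approximation that covers these two regimes and all those between them.

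It is convenient to use the death probability $p=1-\theta$ as parameter, so that the unit root is $p=0$. The INAR(1) process is given by $X_0=0$ and

$$X_t=X_{t-1}-D_t+\varepsilon_t,\qquad t\in\mathbb N. \tag{1}$$

Given $\mathcal F_{t-1}=\sigma(D_s,\varepsilon_s:s<t)$, the number of deaths $D_t$ is binomial$(X_{t-1},p)$. The number of immigrants $\varepsilon_t$ is independent of $(\mathcal F_{t-1},D_t)$ and has a known distribution $G$ on $\mathbb Z_+$, with mass function $g$ and mean $\mu$. Only $X_0,\dots,X_n$ are observed, and their law under $\mathbb P_p$ is $\mathbb P_p^{(n)}$.

Write $\|P-Q\|=\sup_A|P(A)-Q(A)|$. For experiments $\mathcal E=(P_u)$ and $\mathcal E'=(Q_u)$ with the same parameter set, the deficiency is $\delta(\mathcal E,\mathcal E')=\inf_\Pi\sup_u\|\Pi P_u-Q_u\|$, where $\Pi$ runs over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies. When $\Delta$ tends to zero, every procedure in one experiment can be matched in the other, for all uniformly bounded losses and uniformly in the parameter.

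Let $I_n(p)$ be the Fisher information in the sample, and put

$$\Lambda_n(p)=\Big(\frac12\int_0^p\sqrt{I_n(q)}\,dq\Big)^2. \tag{2}$$

Our main result, Theorem 3.1, says that if $0<\mu<\infty$ and $\bar p<1$, then $(\mathbb P^{(n)}_p\mid 0\le p\le\bar p)$ is asymptotically equivalent to one draw from $\operatorname{Poisson}(\Lambda_n(p))$. It strengthens the theorem of DAW in three ways.

First, the parameter set is a fixed interval instead of a neighborhood of width $O(n^{-2})$. Second, the approximation holds in Le Cam distance instead of the weak topology. Third, $G$ is arbitrary apart from its mean. DAW require that $G$ either has support $\{0,\dots,M\}$, or has full support, finite variance and an eventually decreasing mass function. Their limit $\operatorname{Poisson}(hg(0)\mu/2)$ is not correct for other supports. In general $g(0)$ has to be replaced by

$$\kappa=\sum_{k:\,g(k-1)=0}g(k), \tag{3}$$

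where $g(k)=0$ for $k<0$. This is the probability that a single death produces an increment that is impossible at the unit root. Theorem 3.2 gives the limit at the unit root also when $\mu=\infty$. Remarks 1 and 2 show that neither $\mu<\infty$ nor $\bar p<1$ can be dropped from Theorem 3.1.

Several of our tools are classical. Joining local approximations by means of a preliminary estimator is due to Le Cam (1985, 1986); see also Nussbaum (1996) and, for autoregressions, Grama and Neumann (2006). The transformation (2) is of the variance-stabilizing type used by Grama and Nussbaum (1998). We regard the model as one with unobserved deaths, following the information-loss approach of Le Cam and Yang (1988), which Drost, Van den Akker and Werker (2008) used for stable INAR processes. Counting impossible increments modifies DAW's idea of counting downward movements.

Section 2 studies the Fisher information and the number of impossible increments. Section 3 states and proves the main results, and Section 4 contains the applications. General tools are collected in Appendix A and the remaining proofs in Appendix B.

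## 2. Preliminaries

Throughout, $G$ is not the point mass at zero. Let $m=\min\{k:g(k)>0\}$, so that $\kappa\ge g(m)>0$. We write $Y_t=X_t-X_{t-1}=\varepsilon_t-D_t$, and $b_{x,p}$ for the binomial mass function. The notation $a_n\asymp b_n$ means that $a_n/b_n$ stays away from $0$ and $\infty$. All asymptotic statements also hold along subsequences, with the same proofs.

We often realize (1) by giving each immigrant an independent geometric lifetime. An immigrant of period $i$ then dies in period $t>i$ with probability $p(1-p)^{t-i-1}$. Put

$$w_t(p)=\sum_{j=0}^{t-1}(1-p)^j,\qquad \tau_n(p)=\min(n,1/p).$$

For $t\le n$ we have $\mathbb E_pX_t=\mu w_t(p)\le\mu\tau_n(p)$.

**Proposition 2.1.** *If $\mu<\infty$, the laws of $X_t/w_t(p)$ under $\mathbb P_p$, for $t\ge1$ and $p\in[0,1]$, form a uniformly integrable family. Moreover, $\mathbb E_p|X_t/w_t(p)-\mu|\to0$ as $w_t(p)\to\infty$.*

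A sequence $(p_n)$ has *type* $(p_*,\gamma)$ if $p_n\to p_*<1$ and $np_n\to\gamma\in[0,\infty]$. Every sequence bounded away from one has a subsequence that has a type. For $0<s<1$ let

$$\xi_\gamma(s)=\mu\max(1,\gamma)\frac{1-e^{-\gamma s}}{\gamma},\qquad \xi_0(s)=\mu s,\qquad\xi_\infty(s)=\mu .$$

For $p_*>0$, let $X_\infty$ have the stationary distribution of (1) at $p_*$.

**Proposition 2.2.** *Let $\mu<\infty$, let $(p_n)$ have type $(p_*,\gamma)$, and write $\tau_n=\tau_n(p_n)$. For $\phi_n:\mathbb Z_+\to[0,1]$ put $V_n=(n\tau_n)^{-1}\sum_{t=1}^nX_{t-1}\phi_n(X_{t-1})$. The following limits hold in $L^1(\mathbb P_{p_n})$.*

*(i) Suppose $p_*=0$ and there is a continuous $\phi$ such that $\phi_n(x_n)\to\phi(z)$ whenever $x_n/\tau_n\to z\in(0,\infty)$. Then $V_n\to\int_0^1\xi_\gamma(s)\phi(\xi_\gamma(s))\,ds$.*

*(ii) Suppose $p_*>0$ and $\phi_n\to\phi$ pointwise. Then $V_n\to p_*\mathbb E[X_\infty\phi(X_\infty)]$.*

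We turn to the information. Given $X_{t-1}=x$, the increment $Y_t$ has mass function $\sum_kb_{x,p}(k)g(y+k)$. For $0<p<1$, differentiation shows that the score of the $t$th transition is

$$s_t(p)=\frac{\mathbb E_p[D_t\mid X_{t-1},Y_t]-pX_{t-1}}{p(1-p)}. \tag{4}$$

For $D$ independent of $\varepsilon\sim G$, consider $\operatorname{Var}\mathbb E[D\mid\varepsilon-D]$. Call this quantity $v(x,p)$ when $D$ is binomial$(x,p)$, and $J(\lambda)$ when $D$ is Poisson$(\lambda)$. The scores are martingale differences and $v(x,p)\le xp(1-p)$. Hence

$$I_n(p)=\sum_{t=1}^n\frac{\mathbb E_pv(X_{t-1},p)}{p^2(1-p)^2}\le\frac{\mu n\tau_n(p)}{p(1-p)}. \tag{5}$$

**Proposition 2.3.** *Put $\rho(\lambda)=J(\lambda)/\lambda$ for $\lambda>0$, and $\rho(0)=\kappa$. Then $\rho$ is continuous on $[0,\infty)$ and takes values in $(0,1]$. If $x_n\ge1$, $0<p_n\to0$ and $x_np_n\to\lambda<\infty$, then $v(x_n,p_n)/(x_np_n)\to\rho(\lambda)$. For fixed $x\ge1$, the function $v(x,\cdot)$ is continuous and positive on $(0,1)$.*

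Define

$$K(\gamma)=\int_0^1J\big(\mu(1-e^{-\gamma s})\big)\,ds,\qquad K(\infty)=J(\mu).$$

By Proposition 2.3, $K$ is positive and continuous on $(0,\infty]$, and $K(\gamma)\sim\kappa\mu\gamma/2$ as $\gamma\to0$.

**Proposition 2.4.** *Let $\mu<\infty$ and let $(p_n)\subset(0,1)$ have type $(p_*,\gamma)$. Then $\sum_{t=1}^n\mathbb E_{p_n}[s_t(p_n)^2\mid\mathcal F_{t-1}]/I_n(p_n)\to1$ in $L^1(\mathbb P_{p_n})$, and*

$$I_n(p_n)\sim\begin{cases}\kappa\mu n^2/(2p_n),&\gamma=0,\\ nK(\gamma)/p_n^2,&p_*=0<\gamma,\\ n\,\mathbb Ev(X_\infty,p_*)/(p_*(1-p_*))^2,&p_*>0.\end{cases} \tag{6}$$

We record some consequences for $\mu<\infty$. Passing to subsequences shows that, for any $(p_n)\subset(0,1)$ bounded away from one,

$$I_n(p_n)\asymp\frac{n\tau_n(p_n)}{p_n},\qquad\text{and}\qquad \frac{I_n(q_n)}{I_n(p_n)}\to1\quad\text{if }\frac{q_n}{p_n}\to1. \tag{7}$$

The first case of (6) holds uniformly in $0<p\le H/n^2$, so that

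$$\sup_{0\le h\le H}|\Lambda_n(h/n^2)-h\kappa\mu/2|\to0\qquad\text{for every }H<\infty. \tag{8}$$

If $n^2p_n\to\infty$, then $\Lambda_n(p_n)\to\infty$ by (8), and $p_n^2I_n(p_n)\asymp\min(n^2p_n,n)\to\infty$ by (7). With $q_n(u)=p_n+u/\sqrt{I_n(p_n)}$, it then follows from (7) that

$$\sqrt{\Lambda_n(q_n(u))}-\sqrt{\Lambda_n(p_n)}\to u/2\qquad\text{uniformly for bounded }u. \tag{9}$$

The last result of this section needs no moments. Put $S_t=\sum_{i\le t}\varepsilon_i$ and $T_n=\sum_{t=1}^nS_{t-1}$. Suppose that, for constants $r_n>0$ and a finite random variable $W$,

$$T_n/r_n\xrightarrow{d}W. \tag{10}$$

If $\mu<\infty$, this holds for any $r_n\sim n^2$, with $W=\mu/2$. Let $\mathbb Q_h$ be the law of $(W,Z)$, where $Z$ given $W$ is Poisson$(h\kappa W)$. Define

$$W_n=\frac1{r_n}\sum_{t=1}^nX_{t-1},\qquad N_n=\sum_{t=1}^n1\{g(Y_t)=0\}.$$

**Theorem 2.1.** *Assume (10) and let $h\ge0$. Then $n^2/r_n$ is bounded. Under $\mathbb P_{h/r_n}$ we have $\max_{t\le n}X_t/r_n\xrightarrow{p}0$, the event $\{\max_{t\le n}D_t\le1\}$ has probability tending to one, and $(W_n,N_n)\xrightarrow{d}\mathbb Q_h$.*

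## 3. The global experiment: a single Poisson count

The global result uses one condition.

**Assumption 3.1.** *The mean of $G$ satisfies $0<\mu<\infty$.*

**Theorem 3.1.** *Let Assumption 3.1 hold and let $0<\bar p<1$. Then*

$$\Delta\Big(\big(\mathbb P^{(n)}_p\mid0\le p\le\bar p\big),\ \big(\operatorname{Poisson}(\Lambda_n(p))\mid0\le p\le\bar p\big)\Big)\to0. \tag{11}$$

*This remains true if $I_n$ is replaced in (2) by Borel functions $\tilde I_n$ with $\sup_{0<p<1}|\tilde I_n(p)/I_n(p)-1|\to0$.*

On shrinking intervals the mean can be made explicit.

**Corollary 3.1.** *Let Assumption 3.1 hold and restrict both experiments in (11) to $[0,\bar p_n]$.*

*(i) If $\bar p_n\to0$, then $\Lambda_n(p)$ may be replaced by $n\big(\int_0^{np}\sqrt{K(u)}\,du/(2u)\big)^2$.*

*(ii) If $n\bar p_n\to0$, then $\Lambda_n(p)$ may be replaced by $\kappa\mu n^2p/2$.*

**Proof.** On $(0,\bar p_n]$ take $\tilde I_n(p)=nK(np)/p^2$ in case (i) and $\tilde I_n(p)=\kappa\mu n^2/(2p)$ in case (ii). Elsewhere take $\tilde I_n=I_n$. By (6) and the properties of $K$, the ratio $\tilde I_n/I_n$ tends to one along every sequence in $(0,\bar p_n]$ that has a type. It therefore does so uniformly. □

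At the unit root itself Assumption 3.1 is not needed.

**Theorem 3.2.** *Assume only (10). For every $0<H<\infty$,*

$$\Delta\Big(\big(\mathbb P^{(n)}_{h/r_n}\mid0\le h\le H\big),\ \big(\mathbb Q_h\mid0\le h\le H\big)\Big)\to0 .$$

*In particular, if $\mu<\infty$ and $r_n=n^2$, the limit is $(\operatorname{Poisson}(h\kappa\mu/2)\mid 0\le h\le H)$.*

Convergence in $\Delta$ implies weak convergence of experiments, and the conditions of DAW imply $\mu<\infty$ and $\kappa=g(0)$. So their Theorem 3.1 is a special case of either theorem.

The proofs rest on three lemmas, which are proved in Appendix B. The first describes the likelihood at the unit root. We use the convention $0^0=1$.

**Lemma 3.1.** *Assume (10). Let $h_0>0$, $0\le h\le h_0$ and $p=h_0/r_n$. Under $\mathbb P_p$,*

$$\frac{d\mathbb P^{(n)}_{h/r_n}}{d\mathbb P^{(n)}_{p}}=\Big(\frac h{h_0}\Big)^{N_n}e^{-(h-h_0)\kappa W_n}+o_P(1). \tag{12}$$

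*If in addition $\mu<\infty$ and $r_n\sim n^2$, then*

$$p\sum_{t=1}^ns_t(p)=N_n-h_0\kappa\mu/2+o_P(1). \tag{13}$$

**Proof of Theorem 3.2.** We apply Lemma A.2 with dominating parameter $h_0=H$. We have $d\mathbb Q_h/d\mathbb Q_H=(h/H)^Ze^{-(h-H)\kappa W}$. Hence (12) and Theorem 2.1 give the joint convergence of the likelihood ratios. Equicontinuity follows from (10), Lemma A.4(i) and the bound $\|\mathbb Q_h-\mathbb Q_{h'}\|\le\mathbb E\min(1,|h-h'|W)$. □

The second lemma gives local asymptotic normality at every larger distance from the unit root. Write $\zeta_n(p)=\sum_{t=1}^ns_t(p)/\sqrt{I_n(p)}$.

**Lemma 3.2.** *Let Assumption 3.1 hold, let $(p_n)$ be bounded away from one, and suppose $n^2p_n\to\infty$. If $u_n\to u\in\mathbb R$ and $q_n=p_n+u_n/\sqrt{I_n(p_n)}$, then under $\mathbb P_{p_n}$*

$$\log\frac{d\mathbb P^{(n)}_{q_n}}{d\mathbb P^{(n)}_{p_n}}=u\zeta_n(p_n)-\frac{u^2}2+o_P(1),\qquad\zeta_n(p_n)\xrightarrow{d}N(0,1).$$

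The third lemma provides an estimator with the right rate at all scales. Least squares does not have this rate near the unit root (DAW, Proposition 4.3), so we use the increments that fall below $m$. Put

$$\pi(x,q)=\sum_{j\ge0}g(m+j)\sum_{k>j}b_{x,q}(k),\qquad\Psi_n(q)=\sum_{t=1}^n\big(\pi(X_{t-1},q)-1\{Y_t<m\}\big).$$

Here $\pi(X_{t-1},q)=\mathbb P_q\{Y_t<m\mid\mathcal F_{t-1}\}$, and $\Psi_n$ is continuous and non-decreasing. Let $\hat p_n$ be the smallest $q\in[0,\bar p]$ with $\Psi_n(q)\ge0$. If there is no such $q$, let $\hat p_n=\bar p$.

**Lemma 3.3.** *Under Assumption 3.1,*

$$\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{0\le p\le\bar p}\mathbb P_p\Big\{\big|\sqrt{\Lambda_n(\hat p_n)}-\sqrt{\Lambda_n(p)}\big|>R\Big\}=0.$$

**Proof of Theorem 3.1.** Put $\eta_n(p)=\frac12\int_0^p\sqrt{\tilde I_n}$, where $\tilde I_n=I_n$ is allowed. By (5) and Proposition 2.3, $\eta_n$ is finite, continuous and strictly increasing for large $n$. Its increments are $1+o(1)$ times those of $\sqrt{\Lambda_n}$, uniformly. So (8), (9) and Lemma 3.3 hold with $\eta_n^2$ in place of $\Lambda_n$.

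Parametrize both experiments by $\eta=\eta_n(p)\in\Theta_n=[0,\eta_n(\bar p)]$. Call the INAR experiment $\mathcal E_n$ and the other one $\mathcal P_n=(\operatorname{Poisson}(\eta^2)\mid\eta\in\Theta_n)$. We first show that, for every $R$,

$$\sup_B\Delta(\mathcal E_n|_B,\mathcal P_n|_B)\to0, \tag{14}$$

where $B$ runs over the subintervals of $\Theta_n$ of length at most $R$. It suffices to consider an arbitrary sequence of such intervals $B_n$, with left endpoints $\eta_n(p_n)$. Passing to a subsequence leaves two cases.

*Case 1: $n^2p_n$ is bounded.* By (8) there is an $H$ such that eventually $B_n\subset[0,\eta_n(H/n^2)]$. On this set $\mathcal E_n$ is approximated in $\Delta$ by $(\operatorname{Poisson}(h\kappa\mu/2)\mid h\le H)$, by Theorem 3.2. The same is true of $\mathcal P_n$, by (8) and Lemma A.4(iii).

*Case 2: $n^2p_n\to\infty$.* Put $U=2R+1$. By (9), eventually $B_n\subset\{\eta_n(q_n(u)):0\le u\le U\}$. The family $(\mathbb P^{(n)}_{q_n(u)}\mid0\le u\le U)$ is asymptotically equicontinuous by (7) and Lemma A.4(ii). By Lemmas 3.2 and A.2 it converges in $\Delta$ to $(N(u,1)\mid0\le u\le U)$.

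On the Poisson side, put $a_n=\eta_n(p_n)$, which tends to infinity. By (9) and Lemma A.4(iii), we may replace the mean $\eta_n(q_n(u))^2$ by $(a_n+u/2)^2$. For $Z_n\sim\operatorname{Poisson}(a_n^2)$, the log-likelihood ratio of $u$ against $0$ is

$$2Z_n\log\Big(1+\frac u{2a_n}\Big)-ua_n-\frac{u^2}4=u\,\frac{Z_n-a_n^2}{a_n}-\frac{u^2}2+o_P(1). \tag{15}$$

Since $(Z_n-a_n^2)/a_n\xrightarrow{d}N(0,1)$, Lemmas A.2 and A.4(iii) show that this family has the same Gaussian limit. This proves (14).

It remains to join the local approximations. In $\mathcal E_n$ take $\hat\eta=\eta_n(\hat p_n)$. In $\mathcal P_n$ take $\hat\eta=\min(\sqrt{Z},\eta_n(\bar p))$, where $Z$ is the observation. For $\eta>0$ we have $\mathbb E(\sqrt Z-\eta)^2\le\mathbb E(Z-\eta^2)^2/\eta^2=1$, and for $\eta=0$ the error vanishes. Together with Lemma 3.3 this gives, in both experiments,

$$\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{\eta\in\Theta_n}\mathbb E_\eta\min\Big(1,\frac{|\hat\eta-\eta|+1}R\Big)=0 .$$

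Apply Lemma A.3 in both directions and use (14). Letting $n\to\infty$ and then $R\to\infty$ proves (11). □

*Remark 1.* Suppose $\mathbb P\{\varepsilon_1>x\}$ is regularly varying with index $-\alpha\in(-1,0)$, and choose $a_n$ with $n\mathbb P\{\varepsilon_1>a_n\}\to1$. Then $-\log\mathbb Ee^{-s\varepsilon_1}\sim\Gamma(1-\alpha)\mathbb P\{\varepsilon_1>1/s\}$ as $s\downarrow0$ (Feller (1971), Section XIII.5). Since $T_n=\sum_i(n-i)\varepsilon_i$, condition (10) holds with $r_n=na_n$ and

$$\mathbb Ee^{-sW}=\exp\big(-\Gamma(1-\alpha)s^\alpha/(1+\alpha)\big).$$

Under $\mathbb Q_0$, the likelihood ratio $e^{-h\kappa W}$ is non-degenerate. In a Poisson family with mean zero at $p=0$, the corresponding ratio is constant. So no such family approximates the model.

*Remark 2.* Let $G$ be the point mass at one. Then $\mathbb P^{(n)}_1$ is concentrated on a single path, whose probability under $p=1-1/n$ tends to $e^{-1}$. The limit of this pair of laws is neither mutually absolutely continuous nor singular. Pairs of Poisson laws with diverging means have only Gaussian shift or singular limits. Hence (11) fails for $\bar p=1$.

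## 4. Applications

We first determine the range of the Poisson approximation of DAW, and then consider estimation and testing. Assumption 3.1 is in force and $\bar p<1$ is fixed.

### 4.1. The range of the linear Poisson approximation

For $0<H_n\le\bar pn^2$, consider the statement

$$\Delta\Big(\big(\mathbb P^{(n)}_{h/n^2}\mid0\le h\le H_n\big),\ \big(\operatorname{Poisson}(h\kappa\mu/2)\mid0\le h\le H_n\big)\Big)\to0. \tag{16}$$

For the converse below we assume that, for some $C<\infty$,

$$g(k')\le Cg(k)\qquad\text{whenever }k'\ge k\text{ and }g(k)>0. \tag{17}$$

This holds whenever $g$ is eventually non-increasing, and hence for every distribution considered by DAW.

**Proposition 4.1.** *If $H_n=o(n)$, then (16) holds. Under (17), the condition $H_n=o(n)$ is also necessary.*

**Proof.** Sufficiency is Corollary 3.1(ii). Suppose that (16) holds and that $H_n\ge\gamma_0n$ along a subsequence, with $\gamma_0>0$. For $0<\gamma<\gamma_0$, consider the two values $h=\gamma n$ and $h=\gamma n+\sqrt n$.

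By Lemma 3.2 and (6), the total variation distance between the two INAR laws tends to $\|N(0,1)-N(u,1)\|$ with $u^2=K(\gamma)/\gamma^2$. By (15), the same holds for the two Poisson laws with $u^2=\kappa\mu/(2\gamma)$. By (16) these limits agree, so

$$\int_0^\gamma J\big(\mu(1-e^{-s})\big)\,ds=\gamma K(\gamma)=\frac{\kappa\mu\gamma^2}2,\qquad 0<\gamma<\gamma_0 .$$

Thus $J(\mu(1-e^{-s}))=\kappa\mu s$ on $(0,\gamma_0)$. By Lemma B.1, $J$ is real analytic, so this identity extends to all $s>0$. That is impossible, because the left side is at most $\mu$. □

### 4.2. Efficient estimation at all distances from the unit root

We use Le Cam's discretized one-step construction. Consider the points $p\in(0,\bar p]$ at which $\sqrt{\Lambda_n(p)}$ is an integer. Let $\check p_n$ be the one nearest to $\hat p_n$ on the scale $\sqrt{\Lambda_n}$, taking the smaller in case of a tie. Define

$$p_n^*=\check p_n+\frac{\sum_{t=1}^ns_t(\check p_n)}{I_n(\check p_n)}.$$

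**Proposition 4.2.** *(i) For $h\ge0$, we have $n^2p_n^*=2N_n/(\kappa\mu)+o_P(1)$ under $\mathbb P_{h/n^2}$.*

*(ii) If $p_n\le\bar p$ and $n^2p_n\to\infty$, then $\sqrt{I_n(p_n)}(p^*_n-p_n)=\zeta_n(p_n)+o_P(1)$ under $\mathbb P_{p_n}$.*

In case (i) the limit is $2Z/(\kappa\mu)$, the minimum variance unbiased estimator in the limit experiment. This is efficiency in the sense of DAW, Section 4.1. In case (ii) the estimator is asymptotically linear in the central sequence, and so it attains the bound of the convolution theorem.

**Proof.** Let $p_n$ be the true value. By Lemma 3.3, outside an event of arbitrarily small probability, $\check p_n$ is one of a bounded number of non-random grid points $q_n$ with $|\sqrt{\Lambda_n(q_n)}-\sqrt{\Lambda_n(p_n)}|\le R$. It therefore suffices to replace $\check p_n$ by such a sequence $q_n$, and we may pass to subsequences.

(i) We may assume that $\sqrt{\Lambda_n(q_n)}$ is a fixed positive integer. By (8), $n^2q_n\to h_0>0$. Apply (13) with $r_n=h_0/q_n$, and note that $q_n^2I_n(q_n)\to h_0\kappa\mu/2$ by (6). Under $\mathbb P_{q_n}$ this gives

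$$n^2\Big(q_n+\frac{\sum_ts_t(q_n)}{I_n(q_n)}\Big)=h_0+\frac2{\kappa\mu}\Big(N_n-\frac{h_0\kappa\mu}2\Big)+o_P(1)=\frac{2N_n}{\kappa\mu}+o_P(1).$$

Since $\mathbb Q_h\ll\mathbb Q_{h_0}$, Theorem 3.2 and Lemma A.4(i) show that $\mathbb P^{(n)}_{h/n^2}$ is contiguous to $\mathbb P^{(n)}_{q_n}$. The expansion therefore also holds under $\mathbb P_{h/n^2}$.

(ii) By (9) we may assume $\sqrt{I_n(p_n)}(q_n-p_n)\to u$. Put $q_n'=q_n+I_n(q_n)^{-1/2}$, and expand $\log d\mathbb P^{(n)}_{q_n'}/d\mathbb P^{(n)}_{q_n}$ by Lemma 3.2, once around $q_n$ and once around $p_n$. By (7) and mutual contiguity,

$$\zeta_n(q_n)-\tfrac12=\zeta_n(p_n)-u-\tfrac12+o_P(1).$$

The normalized estimation error equals $u+\zeta_n(q_n)+o_P(1)$, which is $\zeta_n(p_n)+o_P(1)$. □

### 4.3. Testing for a unit root

Consider $H_0:p=0$ against $H_1:p>0$ at level $\alpha\in(0,1)$. Let $\psi_n=1$ if $N_n\ge1$, and $\psi_n=\alpha$ otherwise. This test has size exactly $\alpha$.

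**Proposition 4.3.** *Uniformly in $p\in[0,\bar p]$,*

$$\mathbb E_p\psi_n=1-(1-\alpha)e^{-\Lambda_n(p)}+o(1).$$

*Any tests $\phi_n$ with $\limsup_n\mathbb E_0\phi_n\le\alpha$ satisfy $\limsup_n\sup_{p\le\bar p}(\mathbb E_p\phi_n-\mathbb E_p\psi_n)\le0$.*

**Proof.** For the first claim we need $\mathbb P_{p_n}\{N_n=0\}-e^{-\Lambda_n(p_n)}\to0$ for every sequence $(p_n)$ in $[0,\bar p]$. If $n^2p_n$ converges, this follows from Theorem 2.1, Lemma A.4(i) and (8). If $n^2p_n\to\infty$, then $\Lambda_n(p_n)\to\infty$. Moreover $N_n=0$ implies $\hat p_n=0$, and the probability of that event tends to zero by Lemma 3.3.

In the Poisson experiment, a test of size $\alpha'$ has power at most $1-(1-\alpha')e^{-\Lambda_n(p)}$. Theorem 3.1 transfers this bound to $\phi_n$, uniformly in $p$. □

For finite variance, the test of DAW based on downward movements has local power $1-(1-\alpha)e^{-hg(0)\mu/2}$, by their Theorem 2.1. It is therefore inefficient whenever the support of $G$ has a gap or does not contain zero.

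## Appendix A: Auxiliaries

The first two parts of the next lemma are forms of Lenglart's inequality. All arrays are adapted to $(\mathcal F_t)$, and sums run over $t\le n$.

**Lemma A.1.** *Let $a,b>0$.*

*(i) If $\xi_t\ge0$, then $\mathbb P\{\sum\xi_t\ge a\}\le b/a+\mathbb P\{\sum\mathbb E[\xi_t\mid\mathcal F_{t-1}]>b\}$.*

*(ii) If $\mathbb E[\xi_t\mid\mathcal F_{t-1}]=0$, then $\mathbb P\{|\sum\xi_t|\ge a\}\le b/a^2+\mathbb P\{\sum\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]>b\}$.*

*(iii) Let $a_{nt}\ge0$ be predictable, with $\max_ta_{nt}\xrightarrow{p}0$ and $\sum a_{nt}=O_P(1)$. If $\varphi\ge0$ and $\mathbb E\varphi(\varepsilon_1)<\infty$, then*

$$\sum a_{nt}\big(\varphi(\varepsilon_t)-\mathbb E\varphi(\varepsilon_1)\big)\xrightarrow{p}0,\qquad\max_ta_{nt}\varphi(\varepsilon_t)\xrightarrow{p}0 .$$

**Proof.** For (i) and (ii), stop just before the predictable sum exceeds $b$, and apply the Markov or Chebyshev inequality.

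For (iii), split $\varphi$ into $\varphi1\{\varphi\le L\}$ and $\varphi1\{\varphi>L\}$. The centered sum for the first part has conditional variance at most $L^2\max_ta_{nt}\sum a_{nt}\xrightarrow{p}0$, and its uncentered terms are at most $L\max_ta_{nt}$. The sum for the second part has compensator $\mathbb E[\varphi1\{\varphi>L\}]\sum a_{nt}$. By (i), that sum is small in probability for large $L$, uniformly in large $n$. □

The following criterion is due to Le Cam and Lindae; see Le Cam (1986).

**Lemma A.2.** *Let $(P_{n,u})$ and $(Q_u)$, $u\in[0,U]$, be experiments on Polish spaces, dominated by $P_{n,u_0}$ and $Q_{u_0}$ respectively. Suppose that the finite-dimensional distributions of $(dP_{n,u}/dP_{n,u_0})_u$ under $P_{n,u_0}$ converge to those of $(dQ_u/dQ_{u_0})_u$ under $Q_{u_0}$. Suppose also that*

$$\lim_{r\downarrow0}\limsup_{n\to\infty}\sup_{|u-u'|\le r}\big(\|P_{n,u}-P_{n,u'}\|+\|Q_u-Q_{u'}\|\big)=0 .$$

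*Then $\Delta((P_{n,u}),(Q_u))\to0$.*

**Proof.** The likelihood ratios and their limits have mean one, so the ratios are uniformly integrable and the experiments converge weakly. On finite parameter sets, weak convergence is equivalent to convergence in $\Delta$ (Le Cam (1986), Chapter 3). A kernel that works on a finite $r$-net works on $[0,U]$, with an additional error bounded by the supremum in the display. □

The next lemma is a one-dimensional form of Le Cam's method of joining local approximations.

**Lemma A.3.** *Let $\mathcal E=(P_\eta)$ and $\mathcal E'=(Q_\eta)$ be indexed by a bounded interval $\Theta$. Let $\hat\eta$ be a $\Theta$-valued estimator in $\mathcal E$, and let $R\in\mathbb N$. Then*

$$\delta(\mathcal E,\mathcal E')\le\sup_B\delta(\mathcal E|_B,\mathcal E'|_B)+\sup_\eta\mathbb E_\eta\min\Big(1,\frac{|\hat\eta-\eta|+1}R\Big),$$

*where $B$ runs over the subintervals of $\Theta$ of length at most $R$.*

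**Proof.** Fix $d$ larger than the first term on the right. For each $B$, choose a kernel $\Pi_B$ with $\|\Pi_BP_\eta-Q_\eta\|\le d$ for all $\eta\in B$. For $j=0,\dots,R-1$, cut $\Theta$ at the points of $j+R\mathbb Z$, and let $B_j(\eta)$ be the cell containing $\eta$. Define

$$\Pi(x,\cdot)=\frac1R\sum_j\Pi_{B_j(\hat\eta(x))}(x,\cdot).$$

If $\hat\eta(x)$ is replaced by the true $\eta$, the resulting kernel has error at most $d$ at $\eta$. The replacement changes the $j$th term only if a point of $j+R\mathbb Z$ lies between $\eta$ and $\hat\eta(x)$. This happens for at most $\min(R,|\hat\eta(x)-\eta|+1)$ values of $j$. □

**Lemma A.4.** *The following bounds hold.*

*(i) $\|\mathbb P_p^{(n)}-\mathbb P^{(n)}_q\|\le\mathbb E\min(1,|p-q|T_n)$.*

*(ii) $\|\mathbb P_p^{(n)}-\mathbb P^{(n)}_q\|\le\frac12\int_p^q\sqrt{I_n}$ for $0<p<q<1$.*

*(iii) $\|\operatorname{Poisson}(a)-\operatorname{Poisson}(b)\|\le\min(|a-b|,|\sqrt a-\sqrt b|)$.*

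**Proof.** For (i), drive both processes by the same innovations and the same uniform variables, using at most $S_{t-1}$ uniforms in period $t$. The paths agree unless one of these $T_n$ variables falls between $p$ and $q$.

For (ii), write the difference of the probabilities of each path as the integral of the derivative, and sum over paths. Then bound the mean absolute score by $\sqrt{I_n}$.

Part (iii) follows from the additive coupling and from the Hellinger affinity $\exp(-(\sqrt a-\sqrt b)^2/2)$. □

## Appendix B: Proofs

**Proof of Proposition 2.1.** Write $X_t=\sum_{i\le t}\xi_i$, where $\xi_i$ counts the immigrants of period $i$ who are alive at time $t$. The pairs $(\varepsilon_i,\xi_i)$ are independent, and $\xi_i$ given $\varepsilon_i$ is binomial$(\varepsilon_i,(1-p)^{t-i})$. Put $X_t'=\sum_i\xi_i1\{\varepsilon_i\le L\}$. Then

$$\operatorname{Var}X_t'\le L\,\mathbb EX_t'\le L\mu w_t,\qquad\mathbb E(X_t-X_t')=w_t\,\mathbb E[\varepsilon_11\{\varepsilon_1>L\}].$$

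Since $w_t\ge1$, the variable $X_t/w_t$ is the sum of a term that is bounded in $L^2$ and a term that is uniformly small in $L^1$ when $L$ is large. This gives uniform integrability. We also obtain

$$\mathbb E|X_t/w_t-\mu|\le\sqrt{L\mu/w_t}+2\,\mathbb E[\varepsilon_11\{\varepsilon_1>L\}].$$

Let $w_t\to\infty$ and then $L\to\infty$. □

**Proof of Proposition 2.2.** (i) We have $V_n=\int_0^1U_n(s)\,ds$, where $U_n(s)=\tau_n^{-1}X_{\lfloor ns\rfloor}\phi_n(X_{\lfloor ns\rfloor})$. For fixed $s\in(0,1)$, we have $\mu w_{\lfloor ns\rfloor}(p_n)/\tau_n\to\xi_\gamma(s)>0$, and $\tau_n\to\infty$. By Proposition 2.1, $X_{\lfloor ns\rfloor}/\tau_n\to\xi_\gamma(s)$ in $L^1$. Hence $U_n(s)\to\xi_\gamma(s)\phi(\xi_\gamma(s))$ in $L^1$. Since $\mathbb EU_n(s)\le\mu$, dominated convergence applies to the integral over $s$.

(ii) Now $\tau_n\to1/p_*$, and the variables $X_t$ are uniformly integrable, uniformly in large $n$. It therefore suffices to treat the average of $F_n(X_{t-1})$, where $F_n(x)=x\phi_n(x)1\{x\le L\}$ and $L$ is fixed.

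The survivors of the last $k$ immigration cohorts differ in number from $X_t$ with probability at most $\mu(1-p_n)^k/p_n$. The law of their number is continuous in $p$, and tends to that of $X_\infty$ as $k\to\infty$ when $p=p_*$. Hence $X_{t_n}\xrightarrow{d}X_\infty$ whenever $t_n\to\infty$, and the mean of the average converges to the required limit.

The survivors at time $t+k$ of the last $k$ cohorts are independent of $X_t$. The same bound therefore gives

$$|\operatorname{Cov}(F_n(X_t),F_n(X_{t+k}))|\le L^2\mu(1-p_n)^k/p_n .$$

So the variance of the average is $O(1/n)$. □

**Proof of Proposition 2.3.** Let $D$ have mass function $\nu$. For $y\in\mathbb Z$ put

$$f_y=\sum_k\nu(k)g(y+k),\qquad a_y=\sum_kk\nu(k)g(y+k),\qquad c_y=\sum_kk^2\nu(k)g(y+k).$$

With $0/0=0$, we have

$$\operatorname{Var}\mathbb E[D\mid\varepsilon-D]=\sum_y\frac{a_y^2}{f_y}-(\mathbb ED)^2,\qquad\frac{a_y^2}{f_y}\le c_y,\qquad\sum_yc_y=\mathbb ED^2 .$$

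Suppose $\nu_n\to\nu$ with convergence of second moments. Then $f_y$, $a_y$, $c_y$ and $\sum_yc_y$ converge. The term $a_y^2/f_y$ converges too. This is clear if the limit of $f_y$ is positive, and otherwise it follows from $c_y\to0$. By the generalized dominated convergence theorem, $\sum_ya_y^2/f_y$ converges. This proves all continuity and convergence claims except those at $\lambda=0$.

Now let $\nu_n$ be binomial or Poisson with mean $\lambda_n\to0$. Since $\mathbb ED(D-1)\le\lambda_n^2$, we have

$$\nu_n(0)\to1,\qquad\nu_n(1)/\lambda_n\to1,\qquad\sum_{k\ge2}k^2\nu_n(k)\le2\lambda_n^2 .$$

So $a_y/\lambda_n$ and $c_y/\lambda_n$ both tend to $g(y+1)$, and $\sum_yc_y/\lambda_n\to1$. The limit of $a_y^2/(\lambda_nf_y)$ is found in three cases.

- If $g(y)>0$, then $f_y\to g(y)$ and the limit is $0$.
- If $g(y)=0<g(y+1)$, then $f_y/\lambda_n\to g(y+1)$ and the limit is $g(y+1)$.
- If $g(y)=g(y+1)=0$, the limit is $0$, because $c_y/\lambda_n\to0$.

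By generalized dominated convergence, $\sum_ya_y^2/(\lambda_nf_y)\to\kappa$, as required.

Finally, $J(\lambda)\le\operatorname{Var}D=\lambda$. On the event $\{\varepsilon-D=m-k\}$ we have $D\ge k$. This event has positive probability for every $k\ge0$ in the Poisson case, and for $k=x$ in the binomial case. So $\mathbb E[D\mid\varepsilon-D]$ exceeds $\mathbb ED$ with positive probability, and its variance is positive. □

**Proof of Proposition 2.4.** Apply Proposition 2.2 with $\phi_n(x)=v(x,p_n)/(xp_n)$ for $x\ge1$, and $\phi_n(0)=0$. Then

$$\sum_t\mathbb E_{p_n}[s_t(p_n)^2\mid\mathcal F_{t-1}]=\frac{n\tau_nV_n}{p_n(1-p_n)^2}.$$

If $p_*=0$, then $p_n\tau_n\to\min(\gamma,1)$, and Proposition 2.3 gives $\phi(z)=\rho(z\min(\gamma,1))$. The limit of $V_n$ is $\kappa\mu/2$ for $\gamma=0$. For $\gamma>0$ it is $K(\gamma)/\min(\gamma,1)$, because $\xi_\gamma(s)\min(\gamma,1)=\mu(1-e^{-\gamma s})$. If $p_*>0$, the limit is $\mathbb Ev(X_\infty,p_*)$.

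In each case $V_n$ converges in $L^1$ to a positive constant. Both assertions follow. □

**Proof of Theorem 2.1.** Since $T_n\ge(n/2)S_{\lfloor n/2\rfloor}$, the sequence $nS_{\lfloor n/2\rfloor}/r_n$ is tight. As $G$ is not concentrated at zero, $n^2/r_n$ is bounded. Also $S_n$ is bounded by a sum of three variables distributed as $S_{\lfloor n/2\rfloor}$. Hence $\max_tX_t/r_n\le S_n/r_n=O_P(1/n)$.

Put $p=h/r_n$ and $a_t=pX_{t-1}$. Then $\max_ta_t\xrightarrow{p}0$ and $\sum a_t=O_P(1)$. We have $\mathbb E[D_t\mid\mathcal F_{t-1}]=a_t$ and $\mathbb P\{D_t\ge2\mid\mathcal F_{t-1}\}\le a_t^2$. By Lemma A.1(i), $\sum D_t=O_P(1)$, and $\max_tD_t\le1$ with probability tending to one. Since $S_t-X_t=\sum_{i\le t}D_i$, we get $W_n=T_n/r_n+o_P(1)$.

Let $\chi_t=1\{g(\varepsilon_t-1)=0\}$, so that $\mathbb E\chi_t=\kappa$. If all $D_t\le1$, then $N_n$ equals $N_n'=\sum D_t\chi_t$. Given the innovations, $N_n'$ is a sum of independent indicators, one for each immigrant. Each has success probability at most $np$, and their total mean $\lambda_n$ satisfies

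$$(1-p)^n\sum pS_{t-1}\chi_t\le\lambda_n\le\sum pS_{t-1}\chi_t .$$

Since $np\to0$, Lemma A.1(iii) gives $\lambda_n=h\kappa T_n/r_n+o_P(1)$.

By Le Cam's (1960) inequality, a sum of independent indicators with probabilities $\pi_i$ is within total variation distance $\sum\pi_i^2$ of the Poisson law with the same mean. So the conditional law of $N_n'$ is within $np\lambda_n=o_P(1)$ of Poisson$(\lambda_n)$. Together with (10), this proves $(W_n,N_n)\xrightarrow{d}\mathbb Q_h$. □

**Proof of Lemma 3.1.** We work under $\mathbb P_p$. Put $q=h/r_n$, $a_t=pX_{t-1}$ and

$$z=\frac{q(1-p)}{p(1-q)}\in[0,1],$$

so that $z\to h/h_0$. Given the observed path $X$, the $D_t$ are independent, with mass functions $\beta_t(k)$ proportional to $b_{X_{t-1},p}(k)g(Y_t+k)$. Moreover,

$$\frac{d\mathbb P_q^{(n)}}{d\mathbb P_p^{(n)}}=\Big(\frac{1-q}{1-p}\Big)^{r_nW_n}\prod_t\sum_k\beta_t(k)z^k. \tag{18}$$

The first factor is $\exp(-(h-h_0)W_n+o_P(1))$.

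*Multiple deaths.* Let $\beta_t^*=\sum_{k\ge2}\beta_t(k)$. By Theorem 2.1, $\mathbb E\prod_t(1-\beta_t^*)=\mathbb P\{\max_tD_t\le1\}\to1$. Hence $\sum\beta_t^*\xrightarrow{p}0$, and we may work on the event that all $\beta_t^*<1$. The $t$th factor of the product in (18) differs by at most $\beta_t^*$ from

$$c_t=\frac{\beta_t(0)+z\beta_t(1)}{\beta_t(0)+\beta_t(1)}.$$

Both numbers lie in $[0,1]$, so the product equals $\prod_tc_t+o_P(1)$.

Put $\varphi(y)=g(y+1)/g(y)$ if $g(y)>0$, and $\varphi(y)=0$ otherwise. Put $\omega_t=a_t\varphi(Y_t)/(1-p)$. If $g(Y_t)=0$, then $\beta_t(0)=0$ and $c_t=z$. Otherwise $\beta_t(1)/\beta_t(0)=\omega_t$. Therefore

$$\prod_tc_t=z^{N_n}\prod_t\frac{1+z\omega_t}{1+\omega_t}. \tag{19}$$

*Hidden deaths.* We claim that

$$\sum\omega_t=(1-\kappa)h_0W_n+o_P(1),\qquad\max_t\omega_t\xrightarrow{p}0. \tag{20}$$

Since $\mathbb E\varphi(\varepsilon_1)=\sum_{y:g(y)>0}g(y+1)=1-\kappa$, Lemma A.1(iii) gives (20) with $\varphi(\varepsilon_t)$ in place of $\varphi(Y_t)$. On the event that all $D_t\le1$,

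$$\sum a_t|\varphi(Y_t)-\varphi(\varepsilon_t)|=\sum D_ta_t\psi(\varepsilon_t),\qquad\psi(k)=|\varphi(k-1)-\varphi(k)|<\infty .$$

Let $\varrho(a)=\mathbb E\min(1,a\psi(\varepsilon_1))$, which decreases to zero as $a\downarrow0$. The compensator of $\sum D_t\min(1,a_t\psi(\varepsilon_t))$ is at most $\varrho(\max_ta_t)\sum a_t\xrightarrow{p}0$. So this sum tends to zero in probability. Whenever it is below one, it equals $\sum D_ta_t\psi(\varepsilon_t)$. This proves (20).

By (20), the last product in (19) is $\exp((h-h_0)(1-\kappa)W_n+o_P(1))$. Since $(W_n,N_n)$ is tight, substitution in (18) gives (12).

*The score.* By (4), $p(1-p)\sum s_t(p)=\sum\mathbb E[D_t\mid X]-h_0W_n$. We have $D_t1\{D_t\ge2\}\le\min(D_t,D_t(D_t-1))$, and hence

$$\mathbb E\sum D_t1\{D_t\ge2\}\le\sum\mathbb E[a_t\min(1,a_t)].$$

If $\mu<\infty$ and $r_n\sim n^2$, the variables $na_t$ are uniformly integrable by Proposition 2.1, so the right side tends to zero. Thus $\sum\mathbb E[D_t\mid X]=\sum\beta_t(1)+o_P(1)$. Finally,

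$$\beta_t(1)=(1-\beta_t^*)\Big(1\{g(Y_t)=0\}+\frac{\omega_t}{1+\omega_t}\Big).$$

By (20), $\sum\beta_t(1)=N_n+(1-\kappa)h_0W_n+o_P(1)$. Since $W_n\xrightarrow{p}\mu/2$, this gives (13). □

**Proof of Lemma 3.2.** We may assume that $(p_n)$ has a type. Abbreviate $p=p_n$, $I=I_n(p_n)$, $\sigma^2=p(1-p)$ and $d=u_n/\sqrt I$, and put

$$e_t=\frac{s_t(p)}{\sqrt I},\qquad A_t=\frac{X_{t-1}}{\sigma^2I}.$$

By (7), $\sigma^2I\asymp n\tau_n(p)$ and $\sigma^4I\to\infty$. In particular, $q_n\in(0,1)$ eventually. By Proposition 2.1 the variables $nA_t$ are uniformly integrable. Hence

$$\sum A_t=O_P(1),\qquad\max_tA_t\xrightarrow{p}0,\qquad\sum A_t^2\xrightarrow{p}0 .$$

*The central sequence.* The fourth central moment of a binomial$(x,p)$ variable is at most $x\sigma^2+3x^2\sigma^4$. By (4) and Jensen's inequality,

$$\sum\mathbb E[e_t^4\mid\mathcal F_{t-1}]\le\frac{\sum A_t}{\sigma^4I}+3\sum A_t^2\xrightarrow{p}0 .$$

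Also $\sum\mathbb E[e_t^2\mid\mathcal F_{t-1}]\xrightarrow{p}1$ by Proposition 2.4. The martingale central limit theorem (Hall and Heyde (1980), Corollary 3.1) gives $\zeta_n(p)=\sum e_t\xrightarrow{d}N(0,1)$. Lemma A.1 gives $\sum e_t^2\xrightarrow{p}1$ and $\max_t|e_t|\xrightarrow{p}0$.

*The likelihood ratio.* Let $B_j$, $j\le X_{t-1}$, be the death indicators in period $t$. Then

$$\frac{b_{X_{t-1},q_n}(D_t)}{b_{X_{t-1},p}(D_t)}=\prod_{j\le X_{t-1}}\Big(1+d\,\frac{B_j-p}{\sigma^2}\Big)=1+d\,\frac{D_t-pX_{t-1}}{\sigma^2}+R_t ,$$

where $R_t$ collects the products of two or more centered factors. Given $\mathcal F_{t-1}$, these products have mean zero and are orthogonal. So $\mathbb E[R_t\mid\mathcal F_{t-1}]=0$ and

$$\mathbb E[R_t^2\mid\mathcal F_{t-1}]=\sum_{k\ge2}\binom{X_{t-1}}k\Big(\frac{d^2}{\sigma^2}\Big)^k\le u_n^4A_t^2e^{u_n^2A_t}.$$

The likelihood ratio $\ell_t$ of the observed transition is the conditional expectation of the binomial ratio given $(\mathcal F_{t-1},Y_t)$. Thus $\ell_t=1+u_ne_t+\bar R_t$, with $\bar R_t=\mathbb E[R_t\mid\mathcal F_{t-1},Y_t]$.

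The $\bar R_t$ are martingale differences, and $\sum\mathbb E[\bar R_t^2\mid\mathcal F_{t-1}]\xrightarrow{p}0$. By Lemma A.1, both $\sum\bar R_t$ and $\sum\bar R_t^2$ tend to zero in probability. Consequently,

$$\sum(\ell_t-1)=u\zeta_n(p)+o_P(1),\qquad\sum(\ell_t-1)^2\xrightarrow{p}u^2,\qquad\max_t|\ell_t-1|\xrightarrow{p}0 .$$

A second-order expansion of $\sum\log\ell_t$ completes the proof. □

**Proof of Lemma 3.3.** It suffices to show that every sequence $(p_n)$ in $[0,\bar p]$ has a subsequence along which $\sqrt{\Lambda_n(\hat p_n)}-\sqrt{\Lambda_n(p_n)}$ is tight under $\mathbb P_{p_n}$. So assume that $(p_n)$ has a type, and that $n^2p_n$ either is bounded or tends to infinity. Put $\tau_n=\tau_n(p_n)$ and

$$d_n=\sqrt{\frac{p_n}{n\tau_n}}+\frac1{n^2},\qquad\bar q_n=\min\Big(\bar p,\,2p_n+\frac1n\Big).$$

We first show that $\hat p_n-p_n=O_P(d_n)$. Since $d_n\le2n^{-1/2}\max(p_n,1/n)$, for fixed $R$ we eventually have $\min(\bar p,p_n+Rd_n)\le\bar q_n$.

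Each term in the sum over $j$ defining $\pi(x,q)$ is non-decreasing in $q$, and the term $j=0$ equals $g(m)(1-(1-q)^x)$. Hence, for $q\le\bar q_n$,

$$\Psi_n'(q)\ge g(m)\sum_tX_{t-1}(1-\bar q_n)^{X_{t-1}}.$$

Apply Proposition 2.2 with $\phi_n(x)=(1-\bar q_n)^x$. If $p_*=0$, then $\bar q_n\tau_n$ has a finite limit $c$, and $\phi(z)=e^{-cz}$. If $p_*>0$, then $\bar q_n$ has a limit below one. In both cases $V_n$ has a positive limit. So there is a $c_1>0$ such that, with probability tending to one, $\Psi_n'\ge c_1n\tau_n$ on $[0,\bar q_n]$.

The variable $\Psi_n(p_n)$ is a sum of martingale differences, and $\pi(x,p_n)\le xp_n$. Therefore $\mathbb E\Psi_n(p_n)^2\le\mu p_nn\tau_n$, and

$$\mathbb P_{p_n}\{|\Psi_n(p_n)|\ge c_1Rn\tau_nd_n\}\le\frac{\mu}{c_1^2R^2}.$$

Outside these exceptional events, $\Psi_n(p_n+Rd_n)>0$ if $p_n+Rd_n\le\bar p$, and $\Psi_n(p_n-Rd_n)<0$ if $p_n-Rd_n\ge0$. By monotonicity, $|\hat p_n-p_n|\le Rd_n$.

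If $n^2p_n$ is bounded, it follows that $\hat p_n=O_P(n^{-2})$, and (8) gives the required tightness. If $n^2p_n\to\infty$, then $d_n\asymp I_n(p_n)^{-1/2}$ by (7), and (9) gives it. □

**Lemma B.1.** *Under (17), $J$ is real analytic on $(0,\infty)$.*

**Proof.** For $y\in\mathbb Z$ define the entire function $A_y(z)=\sum_{k\ge0}g(y+k)z^k/k!$, and discard those $y$ for which it vanishes identically. The formula in the proof of Proposition 2.3 gives

$$J(\lambda)+\lambda^2=\lambda^2e^{-\lambda}\sum_y\frac{A_y'(\lambda)^2}{A_y(\lambda)}.$$

Let $r=r(y)$ be the least $k\ge0$ with $g(y+k)>0$, and write $A_y(z)=g(y+r)z^rB_y(z)/r!$. Then $B_y(0)=1$. By (17) and $r!/(r+i)!\le1/i!$, the $i$th Taylor coefficient of $B_y$ lies in $[0,C/i!]$. So $B_y\ge1$ on $(0,\infty)$, and $|B_y'(z)|\le Ce^{|z|}$.

Every $\lambda_0>0$ therefore has a closed complex disc around it, not containing zero and not depending on $y$, on which $|B_y|\ge1/2$. On this disc $|A_y'/A_y|\le C'(1+r(y))$ for a constant $C'$. Let $\lambda_1$ be the largest modulus of a point of the disc. The terms of the series are holomorphic on the disc and bounded by $C'^2(1+r(y))^2A_y(\lambda_1)$. Since only indices $k\ge r(y)$ contribute to $A_y$,

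$$\sum_y(1+r(y))^2A_y(\lambda_1)\le\sum_{k\ge0}(1+k)^2\frac{\lambda_1^k}{k!}<\infty .$$

The series converges uniformly on the disc, so its sum is analytic. □

## References

Al-Osh, M.A. and Alzaid, A.A. (1987). First-order integer-valued autoregressive (INAR(1)) process. *J. Time Ser. Anal.* **8** 261–275.

Anne, G., Lu, Y., Yu, X. and Zhou, X. (2026). Near-unit-root theory for affine processes. arXiv:2605.27859.

Barczy, M., Ispány, M. and Pap, G. (2011). Asymptotic behavior of unstable INAR(p) processes. *Stochastic Process. Appl.* **121** 583–608.

Barreto-Souza, W. and Chan, N.H. (2021). Nearly unstable integer-valued ARCH process and unit root testing. arXiv:2107.07963.

Drost, F.C., Van den Akker, R. and Werker, B.J.M. (2008). Local asymptotic normality and efficient estimation for INAR(p) models. *J. Time Ser. Anal.* **29** 783–801.

Drost, F.C., Van den Akker, R. and Werker, B.J.M. (2009). The asymptotic structure of nearly unstable non-negative integer-valued AR(1) models. *Bernoulli* **15** 297–324.

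Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. New York: Wiley.

Grama, I. and Neumann, M.H. (2006). Asymptotic equivalence of nonparametric autoregression and nonparametric regression. *Ann. Statist.* **34** 1701–1732.

Grama, I. and Nussbaum, M. (1998). Asymptotic equivalence for nonparametric generalized linear models. *Probab. Theory Related Fields* **111** 167–214.

Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. New York: Academic Press.

Ispány, M., Pap, G. and van Zuijlen, M.C.A. (2003). Asymptotic inference for nearly unstable INAR(1) models. *J. Appl. Probab.* **40** 750–765.

Le Cam, L. (1960). An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* **10** 1181–1197.

Le Cam, L. (1985). Sur l'approximation de familles de mesures par des familles gaussiennes. *Ann. Inst. H. Poincaré Probab. Statist.* **21** 225–287.

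Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. New York: Springer.

Le Cam, L. and Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* **16** 483–520.

Lu, Y. and Ispány, M. (2026). Consistent intercept estimation and inference for unit-root INAR(2) processes. arXiv:2609.23339.

McKenzie, E. (1985). Some simple models for discrete variate time series. *Water Resources Bulletin* **21** 645–650.

Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* **24** 2399–2430.

Peng et al. (2024). A note on the asymptotic behavior of a mildly unstable integer-valued AR(1) model. As cited in Anne et al. (2026).

Steutel, F.W. and van Harn, K. (1979). Discrete analogues of self-decomposability and stability. *Ann. Probab.* **7** 893–899.
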